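\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\bf On the Koml\'os--Major--Tusn\'ady approximation for permuted lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every Hadamard lacunary sequence $(n_k)_{k\ge1}$, taken in any order, the partial sums of $\cos 2\pi n_kx$ can be approximated by a Wiener process with almost sure error $O((\log N)^3)$. Up to the power of the logarithm this is the rate for independent random variables, and it is best possible. Even in the natural order, the errors known for general lacunary sequences were powers of $N$. Under an irrationality condition on the ratios $n_k/n_l$ we also approximate the empirical process of any permutation of $(\{n_kx\})_{k\ge1}$ by a Kiefer process with polylogarithmic error. Finally, we show that under the two-term Diophantine condition which yields the permutation-invariant law of the iterated logarithm, the optimal error for trigonometric polynomials is $N^{1/4+o(1)}$.
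\end{abstract}

\section{Introduction}

For real numbers $x_1,x_2,\dots$ the function
$$
R_N(x_k;y)=\sum_{k=1}^N\big(\mathbf 1_{[0,y)}(\{x_k\})-y\big),\qquad 0\le y\le 1,
$$
is called the empirical process, and its oscillation is $N$ times the discrepancy of $x_1,\dots,x_N$. Let $(n_k)_{k\ge1}$ be positive integers with
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1\qquad(k\ge1),
\end{equation}
and let $x$ be uniformly distributed on $[0,1)$. Then $\sum\cos2\pi n_kx$ obeys the central limit theorem (Salem and Zygmund \cite{sz}) and the law of the iterated logarithm (Erd\H os and G\'al \cite{eg}), and Philipp \cite{ph} proved an LIL for the discrepancy of $(n_kx)$. Limit theorems for i.i.d.\ variables do not depend on the order of the terms, but Fukuyama \cite{fu} found that the constant in Philipp's LIL does. Aistleitner, Berkes and Tichy \cite{abt} therefore asked which lacunary sequences behave exactly like i.i.d.\ sequences. They showed that the Erd\H os--G\'al LIL survives every permutation. They proved the same for the discrepancy, and for sums $\sum f(n_kx)$, under the following condition, which goes back to Gaposhkin \cite{ga}:
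\begin{equation}\label{dio}
\sup_{c\in\Z}\#\{(k,l):k\ne l,\ an_k+bn_l=c\}<\infty\qquad\text{for all integers }a,b\neq0.
\end{equation}

The LIL only sees a sum at the scale $\sqrt{N\log\log N}$. A much finer measure of i.i.d.\ behavior is the accuracy with which the whole path can be matched to a Gaussian process. Koml\'os, Major and Tusn\'ady \cite{kmt} showed that centered sums of bounded i.i.d.\ variables stay within $O(\log N)$ of a Wiener process, and that the i.i.d.\ empirical process stays within $O((\log N)^2)$ of a Kiefer process. For lacunary trigonometric sums in their natural order, Berkes \cite{be} and Philipp and Stout \cite{ps} obtained errors $O(N^{1/2-\lambda})$ with some $\lambda>0$. These results rest on the Skorokhod embedding, which does not get below $N^{1/4}$ even for independent variables (Kiefer \cite{ki}). For the stationary case $n_k=2^k$ errors $N^\ve$ and powers of $\log N$ are known \cite{blw,cdkm}, but the proofs use the natural order and the structure of the shift. We know of no result of this strength for general lacunary sequences. See \cite{sur} for a survey of the subject.

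In this paper we obtain polylogarithmic errors for all lacunary trigonometric sums and all permutations, and for the empirical process of a large class of sequences. We also find the exact exponent of $N$ in the error under (\ref{dio}). It is positive, so (\ref{dio}) gives i.i.d.\ behavior only down to a certain scale.

\section{Results}

We write $\|f\|$ for the norm in $L^2(0,1)$, and $W$ for a standard Wiener process. As usual, the approximating processes are defined on an extension of the probability space carrying $x$.

\begin{theorem}\label{t1}
Let $f\neq0$ be a real trigonometric polynomial of degree $d$ with period $1$ and mean $0$. Assume that $(n_k)_{k\ge1}$ satisfies (\ref{had}) and
\begin{equation}\label{ratio}
\liminf_{k>l\to\infty}\left|a-b\,\frac{n_l}{n_k}\right|>0\qquad\text{for all integers }1\le a,b\le d.
\end{equation}
Then for every permutation $\sigma:\N\to\N$ there is a Wiener process $W$ such that
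\begin{equation}\label{asip}
\sum_{k=1}^Nf(n_{\sigma(k)}x)=\|f\|\,W(N)+O\big((\log N)^3\big)\qquad\textup{a.s.}
\end{equation}
\end{theorem}

Condition (\ref{ratio}) holds for every $d$ if $n_{k+1}/n_k\to\infty$, and also if $n_{k+1}/n_k\to\theta$ with $\theta^r$ irrational for all $r\ge1$. For $d=1$ it follows from (\ref{had}). Hence pure trigonometric sums need no arithmetic assumption at all.

\begin{theorem}\label{t2}
For every sequence $(n_k)_{k\ge1}$ satisfying (\ref{had}) and every permutation $\sigma:\N\to\N$ there is a Wiener process $W$ such that
$$
\sqrt2\sum_{k=1}^N\cos2\pi n_{\sigma(k)}x=W(N)+O\big((\log N)^3\big)\qquad\textup{a.s.}
$$
\end{theorem}

Thus Strassen's and Chung's laws and the upper and lower class tests hold in any order. So do laws for very short windows, which are out of reach of any error $N^\ve$. For example, if $a_N=\lfloor(\log N)^\gamma\rfloor$ with $\gamma>5$, then by \cite[Section 1.2]{cr}
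$$
\max_{n\le N}\Big|\sum_{k=n+1}^{n+a_N}\cos2\pi n_{\sigma(k)}x\Big|\sim\sqrt{a_N\log N}\qquad\text{a.e.}
$$
The error in (\ref{asip}) is never $o(\log N)$. Indeed, the summands are bounded, whereas for every $K$ there is a $c>0$ such that $W$ has, for all large $N$, an increment exceeding $Kc\log N$ over an interval of length $\lfloor c\log N\rfloor$ in $[0,N]$. We do not determine the best power of the logarithm.

For the empirical process we need a quantitative form of (\ref{ratio}). We assume that for some $A\ge1$ and all sufficiently large $H$
\begin{equation}\label{irr}
|an_k-bn_l|\ge n_k\exp(-(\log H)^A)\qquad\text{if }1\le a,b\le H,\quad k>l\ge(\log H)^A.
\end{equation}
A Kiefer process is $K(n,y)=\sum_{k\le n}B_k(y)$, where the $B_k$ are independent Brownian bridges.

\begin{theorem}\label{t3}
Let $(n_k)_{k\ge1}$ satisfy (\ref{had}) and (\ref{irr}). Then for every permutation $\sigma:\N\to\N$ and every $N\ge2$ there is a Kiefer process $K$, which may depend on $N$, such that
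$$
\p\Big(\max_{n\le N}\sup_{0\le y\le1}\big|R_n(n_{\sigma(k)}x;y)-K(n,y)\big|>C(\log N)^{4A+6}\Big)\le\frac CN.
$$
The constant $C$ depends only on $(n_k)_{k\ge1}$ and $A$.
\end{theorem}

Suppose that $n_k=c\theta^k+O(\vartheta^k)$, where $c>0$, $0<\vartheta<\theta$, and $\theta>1$ is algebraic with $\theta^r$ irrational for all $r\ge1$. The Fibonacci numbers are an example. Then (\ref{irr}) holds for every $A>1$. It is trivial unless $r=k-l=O(\log H)$, and in that case $|a-b\theta^{-r}|\ge H^{-O(1)}$ by Liouville's inequality. By the Borel--Cantelli lemma the last bound holds for almost all $\theta>1$ as well.

The ratio conditions cannot be replaced by the counting condition (\ref{dio}). Under (\ref{dio}) the barrier $N^{1/4}$ is real.

\begin{theorem}\label{t4}
Let $(n_k)_{k\ge1}$ satisfy (\ref{had}) and (\ref{dio}), and let $f\ne0$ be a real trigonometric polynomial with period $1$ and mean $0$. Then for every permutation $\sigma$ relation (\ref{asip}) holds with the error $O(N^{1/4}(\log N)^2)$. On the other hand, there are such $(n_k)_{k\ge1}$ and $f$ for which every Wiener process $W$ satisfies
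\begin{equation}\label{low}
\limsup_{N\to\infty}\frac{\log N}{N^{1/4}}\Big|\sum_{k=1}^Nf(n_kx)-\|f\|\,W(N)\Big|>0\qquad\textup{a.s.}
\end{equation}
\end{theorem}

\section{Proofs}

To prove Theorems \ref{t1} and \ref{t3} we follow Lindeberg and exchange Gaussian and lacunary terms one at a time. We do this in the order of the frequencies, whatever the order of summation is. Each exchange changes the distribution by third derivatives. Two of the three derivatives are integrated by parts against the Gaussian terms still present, and the remaining one defines a flow. We arrange this so that an exchange moves a partial sum by about $1/r$, where $r$ is the number of Gaussian terms left in a suitable block. These displacements add up to a power of $\log N$.

Bounding Wasserstein distances by such Gaussian integrations by parts is an idea of Ledoux, Nourdin and Peccati \cite{lnp} and Bonis \cite{bo}. Chatterjee \cite{ch} used Stein's method for the strong approximation of random walks, and the dyadic blocks go back to \cite{kmt}.

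From now on $\|f\|=1$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Constants $C$ and implied constants may depend on $f$, $(n_k)_{k\ge1}$ and $A$, but not on $N$, $\sigma$ or $p$. We start with two general lemmas. The first is in the spirit of the theory of exact coupling, see \cite{th}.

\begin{lemma}\label{glue}
Let $(S_n)_{n\ge1}$ be random variables and let $a_n>0$. Assume that for every $\ve>0$ there is a $K$ such that, for every $N$, the sequence can be coupled with a Wiener process so that $\p(|S_n-W(n)|\le Ka_n\text{ for all }n\le N)\ge1-\ve$. Then there is a coupling with $S_n-W(n)=O(a_n)$ a.s.
\end{lemma}

\noindent\emph{Proof:~}Let $\mu_1,\mu_2$ be the laws of $(S_n)$ and $(W(n))$ on $\R^\N$. Call $s,s'\in\R^\N$ equivalent if $s_n-s_n'=O(a_n)$. The couplings of $\mu_1,\mu_2$ form a weakly compact set, and the events in the hypothesis are closed. So for every $i\ge1$ some coupling gives mass at least $1-1/i$ to the equivalent pairs. Let $\Pi_i$ be its restriction to these pairs, and let $\Pi_i^*$ be obtained by exchanging the two coordinates.

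Put $\mu=\mu_1+\mu_2$. The symmetric measure $\sum_i2^{-i-1}(\Pi_i+\Pi_i^*)$ has marginals at most $\mu/2$. Add mass on the diagonal to make both marginals equal to $\mu$, and disintegrate. This gives a Markov kernel $P$ which preserves equivalence classes and is a nonnegative self-adjoint contraction of $L^2(\mu)$. If $P\phi=\phi$, then $\phi(s)=\phi(s')$ holds $\Pi_i$-a.e.\ for all $i$, so $\phi$ has the same law under $\mu_1$ and $\mu_2$. Hence $d(\mu_1-\mu_2)/d\mu$ is orthogonal to all such $\phi$, and by the spectral theorem $\mu_1P^n-\mu_2P^n\to0$ in total variation. By Goldstein's theorem \cite{go}, this convergence implies that the chains started from $\mu_1$ and $\mu_2$ can be coupled so that they eventually agree. Their starting points are then equivalent a.s. \qquad$\square$\\

The second lemma is the superposition principle for the continuity equation \cite[Theorem 8.2.1]{ags}, applied to the vector field $v_s(y)=\E(U_s\mid Y_s=y)$. That principle gives a random solution of $\dot y_s=v_s(y_s)$ with the prescribed marginals. The estimate follows from the inequalities of Minkowski and Jensen.

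\begin{lemma}\label{flow}
Let $Y_s,U_s$, $0\le s\le T$, be measurable processes in $\R^D$ such that $Y_s$ is continuous in law and $\int_0^T\E|U_s|^2ds<\infty$. Assume that for all $F\in C_c^\infty(\R^D)$ the function $\E F(Y_s)$ is absolutely continuous with derivative $\E\langle U_s,\nabla F(Y_s)\rangle$. Then there is a coupling $(y_0,y_T)$ of $Y_0$ and $Y_T$ such that for all $\varphi\in\R^D$ and $p\ge1$
$$
\|\langle y_T-y_0,\varphi\rangle\|_p\le\int_0^T\|\langle U_s,\varphi\rangle\|_p\,ds.
$$
\end{lemma}

We now fix the notation for all the upper bounds. It suffices to consider $N=2^L-1$ with $L$ large. Let $m_1<\dots<m_N$ be the numbers $n_{\sigma(1)},\dots,n_{\sigma(N)}$ in increasing order, and define $k_t$ by $m_t=n_{\sigma(k_t)}$. Then $m_{t+1}/m_t\ge q$. A \emph{block} is a set $\{i2^j,\dots,(i+1)2^j-1\}\subset[1,N]$ with $i\ge1$, $j\ge0$. The maximal blocks are $\Delta_\nu=\{2^{\nu-1},\dots,2^\nu-1\}$, $1\le\nu\le L$.

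Let $\mathcal I$ be a finite set with weights $0<w_I\le1$. For Theorem \ref{t1} it has a single element, of weight $1$. We work in $\R^{\{1,\dots,N\}\times\mathcal I}$ with standard basis $e_{t,I}$. The partial sums in the permuted order are the inner products with
$$
\varphi_{n,I}=\sum_{t:\,k_t\le n}e_{t,I}.
$$
Let $g=(g_{t,I})$ have independent coordinates with laws $\mathcal N(0,w_I)$, and put $g_t=\sum_Ig_{t,I}e_{t,I}$.

We also need a small auxiliary noise. Consider on each $\Delta_\nu$ the function $\mathbf 1_{\Delta_\nu}/|\Delta_\nu|$ and the functions $(\mathbf 1_{B'}-\mathbf 1_{B''})/|B|$, where $B\subset\Delta_\nu$ is a block with halves $B',B''$. The indicator of a point of $\Delta_\nu$ is a signed sum of $\nu$ of these functions. Multiply each of them by $\sqrt\nu$ and by an independent standard normal variable, and add up over all functions and all $\nu$. Do this independently for each $I$, and let $Z_{t,I}$ be the value of the sum at $k_t$. For $n\in\Delta_\nu$ at most $2\nu$ of the functions have a nonzero sum over $[1,n]$, and these sums are at most $1$. Hence
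\begin{equation}\label{Z}
\|\langle Z,\varphi_{n,I}\rangle\|_p\le C\sqrt p\,\nu\qquad(n\in\Delta_\nu).
\end{equation}
We take $x,g,Z$ independent. For a parameter $\lambda\ge1$ put
$$
\Gamma_t=\lambda Z+\sum_{l>t}g_l=A_t\zeta,
$$
where $\zeta$ is the standard normal vector formed by the variables defining $Z$ and by $g_{l,I}/\sqrt{w_I}$, $l>t$. For fixed $t$ let $z_b$ be the shortest solution of $A_tz=b$. By the construction of $Z$,
\begin{equation}\label{cm}
|z_b|\le1/\lambda\qquad\text{for every basis vector }b=e_{l,I}.
\end{equation}

Let $n\in\Delta_\nu$. Partition $[1,2^\nu)$ into at most $2\nu$ blocks, each contained in $[1,n]$ or disjoint from it. If $k_l$ lies in the block $B$ of this partition, put
$$
r_l=\#\{s>l:k_s\in B\},\qquad\beta_{n,I}(l)=\frac1{1+w_Ir_l}.
$$
If $k_l\ge2^\nu$, put $\beta_{n,I}(l)=0$. Within one block $r_l$ runs through $0,\dots,|B|-1$, and $w/(1+wr)\le1/(1+r)$ for $w\le1$. So, for every permutation,
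\begin{equation}\label{beta}
w_I\sum_{l=1}^N\beta_{n,I}(l)\le C\nu^2.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{key}
Let $1\le t\le N$, and let $i_\alpha=(l_\alpha,I_\alpha)$, $\alpha=1,2,3$, be coordinates with $l_\alpha\le t$. There is a random vector $V=V_t(i_1,i_2,i_3)$, a polynomial in $\zeta$, such that
$$
\E\,\partial_{i_1}\partial_{i_2}\partial_{i_3}F(y+\Gamma_t)=\E\langle V,\nabla F(y+\Gamma_t)\rangle
$$
for all $y$ and all $F\in C_c^\infty$, and such that for all $n$, $I$ and $p\ge1$
$$
\|\langle V,\varphi_{n,I}\rangle\|_p\le Cp\sum_{\alpha:\,I_\alpha=I}(1+t-l_\alpha)\,\beta_{n,I}(l_\alpha).
$$
\end{lemma}

\noindent\emph{Proof:~}For $a=e_{l,I}$ with $l\le t$ put $a^0=a$. For $j\ge1$ take the smallest block which contains $k_l$ and at least $2^j/w_I$ of the points $k_s$, $s>t$. Let $a^j$ be the average of $e_{s,I}$ over all $s>t$ with $k_s$ in this block. If there is no such block, put $a^j=0$. An average of $r$ vectors $e_{s,I}$, $s>t$, is the image under $A_t$ of a vector of squared length $1/(w_Ir)$. Together with (\ref{cm}) this gives
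\begin{equation}\label{aj}
|z_{a^j}|^2\le2^{-j}\qquad(j\ge0).
\end{equation}
We claim that
\begin{equation}\label{loc}
\sum_{j\ge0}2^{-j}|\langle a^j-a^{j+1},\varphi_{n,I}\rangle|\le6(1+t-l)\,\beta_{n,I}(l).
\end{equation}
Let $n\in\Delta_\nu$. If $k_l\ge2^\nu$, then no block containing $k_l$ meets $[1,n]$, and the left side vanishes. Otherwise let $B\ni k_l$ be the block of our partition, and let $r=\#\{s>t:k_s\in B\}$. All the numbers $\langle a^j,\varphi_{n,I}\rangle$ lie in $[0,1]$. If $2^{j+1}\le w_Ir$, then $a^j$ and $a^{j+1}$ are both averages over positions in $B$, and the $j$-th term vanishes. The other terms add up to at most $6/(1+w_Ir)$. Since $r_l\le r+t-l$, this proves (\ref{loc}).

Two Gaussian integrations by parts give, for $G\in C_c^\infty$,
$$
\E\,\partial_b\partial_cG(y+\Gamma_t)=\E\,\Psi(b,c)\,G(y+\Gamma_t),\qquad
\Psi(b,c)=\langle z_b,\zeta\rangle\langle z_c,\zeta\rangle-\langle z_b,z_c\rangle,
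$$
and $\|\Psi(b,c)\|_p\le Cp|z_b||z_c|$. Let $a,b,c$ be the basis vectors of $i_1,i_2,i_3$. As $a^j=0$ for large $j$, we can telescope:
$$
\partial_a\partial_b\partial_c=\sum_{j\ge0}\big(\partial_{a^j-a^{j+1}}\partial_{b^j}\partial_{c^j}
+\partial_{a^{j+1}}\partial_{b^j-b^{j+1}}\partial_{c^j}+\partial_{a^{j+1}}\partial_{b^{j+1}}\partial_{c^j-c^{j+1}}\big).
$$
So the identity of the lemma holds with
$$
V=\sum_{j\ge0}\Big(\Psi(b^j,c^j)(a^j-a^{j+1})+\Psi(a^{j+1},c^j)(b^j-b^{j+1})+\Psi(a^{j+1},b^{j+1})(c^j-c^{j+1})\Big),
$$
and the estimate follows from (\ref{aj}) and (\ref{loc}). \qquad$\square$\\

Let now $X=(X_{t,I})$ be an array of bounded functions of $x$, and put $\xi_t=\sum_IX_{t,I}e_{t,I}$. For $t=1,\dots,N$ and $0\le u\le\pi/2$ let
$$
Y=Y_{t,u}=\sum_{l<t}\xi_l+\xi_t\sin u+g_t\cos u+\Gamma_t.
$$
These $N$ arcs form a continuous path from $g+\lambda Z$ to $X+\lambda Z$. Integrating by parts in $g_t$ we get
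\begin{equation}\label{der}
\frac d{du}\E F(Y)=\cos u\;\E\big(\partial_{\xi_t}F(Y)-\sin u\,D_tF(Y)\big),\qquad D_t=\sum_Iw_I\partial_{t,I}^2.
\end{equation}
Suppose that the right side has been written as $\E\langle U_{t,u},\nabla F(Y)\rangle$. Apply Lemma \ref{flow} to the whole path. Using conditional distributions, extend the space so that $y_0=g+\lambda Z$ and $y_T=X(x)+\lambda Z'$, where $Z'$ has the law of $Z$. By (\ref{Z}) we obtain a coupling of $x$ and $g$ such that for $n\in\Delta_\nu$
\begin{equation}\label{main}
\|\langle X-g,\varphi_{n,I}\rangle\|_p\le C\lambda\sqrt p\,\nu+2\sum_{t=1}^N\sup_u\|\langle U_{t,u},\varphi_{n,I}\rangle\|_p.
\end{equation}

\noindent\emph{Proof of Theorem \ref{t1}:~}Deleting finitely many terms changes the partial sums by $O(1)$. So by (\ref{ratio}) we may assume that $|am_t-bm_l|\ge\delta m_t$ for $l<t$ and $1\le a,b\le d$, where $0<\delta\le1$ is independent of $N$. We drop the index $I$, and take $\lambda=1$ and $X_t=f(m_tx)$.

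For a trigonometric polynomial $P$ of mean zero let $\widetilde P$ be its primitive of mean zero. Put $\omega_l=1$ for $l<t$ and $\omega_t=\sin u$. Integration by parts in $x$ gives
\begin{equation}\label{ibp}
\E\,P(x)G(Y)=-\sum_{l\le t}\omega_l\,\E\,\widetilde P(x)X_l'(x)\,\partial_lG(Y).
\end{equation}
With $P=X_t$ and $G=\partial_tF$ this yields
$$
\E\big(X_t\partial_tF(Y)-\sin u\,\partial_t^2F(Y)\big)=\sum_{l\le t}\omega_l\,\E\,P_{tl}(x)\,\partial_t\partial_lF(Y),\qquad
P_{tl}=-\widetilde X_tX_l'-\mathbf 1_{l=t}.
$$
The mean of $-\widetilde X_tX_t'$ is $\|f\|^2=1$, so the frequencies of $P_{tt}$ are nonzero multiples of $m_t$. For $l<t$ the frequencies of $P_{tl}$ are $\pm am_t\pm bm_l$ with $1\le a,b\le d$. In both cases they are at least $\delta m_t$ in modulus, and the moduli of the coefficients add up to $O(m_l/m_t)$. Hence $|\widetilde P_{tl}|\le Cm_l/m_t^2$. A second application of (\ref{ibp}) turns (\ref{der}) into
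$$
\frac d{du}\E F(Y)=\sum_{l,l'\le t}\E\,c_{tll'}(x,u)\,\partial_t\partial_l\partial_{l'}F(Y),\qquad|c_{tll'}|\le Cq^{l-t}q^{l'-t}.
$$
Since $\Gamma_t$ is independent of $(x,g_t)$, Lemma \ref{key} allows us to take $U_{t,u}=\sum_{l,l'}c_{tll'}V_t(t,l,l')$. By (\ref{main}) and (\ref{beta}), for $n\in\Delta_\nu$ and $p\ge1$,
$$
\|\langle X-g,\varphi_n\rangle\|_p\le C\sqrt p\,\nu+Cp\sum_t\sum_{l\le t}q^{l-t}(1+t-l)\beta_n(l)\le C_1p\nu^2.
$$
Markov's inequality with $p=2\nu$ gives $\p(|\langle X-g,\varphi_n\rangle|>2KC_1\nu^3)\le K^{-2\nu}$. The sum of these bounds over all $n$ tends to $0$ as $K\to\infty$, uniformly in $N$. Now $\langle X,\varphi_n\rangle=\sum_{k\le n}f(n_{\sigma(k)}x)$, and $(\langle g,\varphi_n\rangle)_{n\le N}$ has the law of $(W(n))_{n\le N}$. Lemma \ref{glue} completes the proof of Theorem \ref{t1}, and hence of Theorem \ref{t2}. \qquad$\square$\\

We turn to Theorem \ref{t3}. Put $H=N^{20}$. We replace each $n_{\sigma(k)}$, $k\le N$, with $\sigma(k)<(\log H)^A$ by an unused term of large index. This changes the empirical process by $O(L^A)$, and afterwards (\ref{irr}) applies to all pairs $m_t>m_l$.

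Let $\mathcal I$ consist of the $N$ dyadic intervals $I\subset[0,1)$ of length greater than $2^{-L}$, and let $w_I=|I|$. Let $\psi_I$ be the $1$-periodic function which is $1$ on the left half of $I$, $-1$ on the right half, and $0$ on the rest of $[0,1)$. Let $\F_t$ be generated by the dyadic intervals of length $2^{-\lceil\log_2m_t\rceil-20L}$, and let $\F_t$ be trivial for $t\le0$. We put
$$
X_{t,I}=\E(\psi_I(m_tx)\mid\F_t).
$$
Note that $\sum_I|X_{t,I}|\le L$ and $\sum_Iw_I=L$. We have $X_{t,I}=\psi_I(m_tx)$ for all $I$, except on the atoms of $\F_t$ which meet $2^{-L}m_t^{-1}\Z$. These exceptional atoms fill a proportion $O(N^{-19})$ of any interval of length at least $1/m_t$.

\begin{lemma}\label{mom}
There is a positive integer $M=O(L^A)$ such that for all $l\le t$ and $I,J\in\mathcal I$
\begin{gather*}
\E(X_{t,I}\mid\F_{t-M})=O(N^{-10}),\qquad\E(|X_{t,I}|\mid\F_{t-M})\le2w_I,\\
\E(X_{t,I}X_{l,J}\mid\F_{t-M})=w_I\mathbf 1_{(t,I)=(l,J)}+O(N^{-10}).
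\end{gather*}
\end{lemma}

\noindent\emph{Proof:~}Let $M_0$ be the least integer with $q^{M_0}\ge N^{100}\exp((\log H)^A)$, and put $M=2M_0$. If $Q$ is an atom of $\F_s$ and $l\ge s+M_0$, then either $Q=[0,1)$ or
\begin{equation}\label{long}
m_l|Q|\ge N^{70}\exp((\log H)^A).
\end{equation}
By periodicity this gives the first two relations, even with $M_0$ in place of $M$. For $l\le t-M_0$ the third relation follows by conditioning on $\F_{t-M_0}$.

Let $t-M_0<l\le t$ and let $Q$ be an atom of $\F_{t-M}$. Up to $O(N^{-19})$ we have to average $\psi_I(m_tx)\psi_J(m_lx)$ over $Q$. For $l=t$ we use periodicity and the orthogonality of the $\psi_I$. For $l<t$ we replace $\psi_I,\psi_J$ by their Fej\'er means of order $H$. These are bounded by $1$ and have $L^1$ error $O(H^{-1/2})$, so the average changes by $O(N^{-10})$. The new product is a sum of at most $4H^2$ exponentials with coefficients of modulus at most $1$. By (\ref{irr}) their frequencies are integers of modulus at least $m_t\exp(-(\log H)^A)$. So the average is $0$ if $Q=[0,1)$, and otherwise it is $O(N^{-30})$ by (\ref{long}). \qquad$\square$\\

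\noindent\emph{Proof of Theorem \ref{t3}:~}Take $p=L$ and $\lambda=ML^2$, and let $\xi_l=0$ for $l\le0$. Fix $t,u$ and put
$$
\eta=\sum_{t-M<l<t}\xi_l+\xi_t\sin u,\qquad Y'=Y-\eta,\qquad Y''=Y'-\sum_{t-2M<l\le t-M}\xi_l.
$$
As functions of $x$, the vectors $Y'$ and $Y''$ are measurable with respect to $\F_{t-M}$ and $\F_{t-2M}$. By Taylor's formula the expectation on the right of (\ref{der}) equals
\begin{equation}\label{tay}
\E\big(\partial_{\xi_t}+\partial_{\xi_t}\partial_\eta-\sin u\,D_t\big)F(Y')
+\int_0^1\E\big((1-s)\partial_{\xi_t}\partial_\eta^2-\sin u\,\partial_\eta D_t\big)F(Y'+s\eta)\,ds.
\end{equation}
We write $|\cdot|_p$ for the $L^p$ norm with respect to $\zeta$, with $x$ fixed.

Condition the first term on $\F_{t-M}$ and the Gaussian variables. By Lemma \ref{mom} it is a sum of $O(N^3)$ first and second derivatives of $F$ with coefficients $O(N^{-10})$. Integrating the second derivatives by parts once and using (\ref{cm}), we can write it as $\E\langle\Theta,\nabla F(Y')\rangle$, where $\Theta=\Theta(x,\zeta)$ and $|\langle\Theta,\varphi_{n,I}\rangle|_{4p}=O(N^{-6})$.

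Expand the integrand in (\ref{tay}) in coordinate derivatives. Only coordinates $(l,I)$ with $t-M<l\le t$ occur. Since $\eta$ has $\ell^1$ norm at most $ML$, the moduli of the coefficients of the terms containing a given $(l,I)$ add up to at most $C(ML)^2(|X_{l,I}|+w_I)$. By Lemma \ref{key} the integrand equals $\E\langle\Theta,\nabla F(Y'+s\eta)\rangle$, where now
\begin{equation}\label{theta}
|\langle\Theta,\varphi_{n,I}\rangle|_{4p}\le CpM^3L^2\sum_{t-M<l\le t}(|X_{l,I}|+w_I)\,\beta_{n,I}(l).
\end{equation}

It remains to move the argument of $\nabla F$ to $Y$, and to replace $|X_{l,I}|$ by its conditional mean. For a vector $h=h(x)$ put
$$
\Theta^h(x,\zeta)=\Theta(x,\zeta-z_h)\exp\big(\langle z_h,\zeta\rangle-|z_h|^2/2\big).
$$
If $Y^*$ is the sum of $\Gamma_t$ and a function of $(x,g_t)$, then a translation of $\zeta$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{shift}
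\E\langle\Theta,\nabla F(Y^*+h)\rangle=\E\langle\Theta^h,\nabla F(Y^*)\rangle,\qquad
|\langle\Theta^h,\varphi\rangle|_r\le e^{r|z_h|^2}|\langle\Theta,\varphi\rangle|_{2r}\quad(r\ge1).
\end{equation}
We treat each term of (\ref{tay}) in three steps. First we use (\ref{shift}) to move the argument to $Y''$. Then we replace the resulting vector by its conditional expectation given $\F_{t-2M}$ and the Gaussian variables, which does not change the value of the term. Finally we use (\ref{shift}) to move the argument from $Y''$ to $Y$. Both shifts have $\ell^1$ norm at most $2ML$, so $|z_h|\le2/L$ by (\ref{cm}). The term thus becomes $\E\langle\widehat\Theta,\nabla F(Y)\rangle$, and by (\ref{shift}) and Minkowski's inequality
$$
|\langle\widehat\Theta,\varphi\rangle|_p\le C\,\E\big(|\langle\Theta,\varphi\rangle|_{4p}\;\big|\;\F_{t-2M}\big).
$$
In (\ref{theta}) we have $\F_{t-2M}\subset\F_{l-M}$, so Lemma \ref{mom} bounds the conditional mean of $|X_{l,I}|$ by $2w_I$. Integrating over $s$, we obtain a vector $U_{t,u}$ representing (\ref{der}) with
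$$
\|\langle U_{t,u},\varphi_{n,I}\rangle\|_p\le CN^{-6}+CpM^3L^2\sum_{t-M<l\le t}w_I\beta_{n,I}(l).
$$
By (\ref{main}) and (\ref{beta}) there is a coupling with $\|\langle X-g,\varphi_{n,I}\rangle\|_L\le C_2M^4L^5$ for all $N^2$ pairs $(n,I)$. By Markov's inequality, outside an event of probability $O(N^{-2})$ all these variables are at most $16C_2M^4L^5$ in modulus, and $X_{t,I}=\psi_I(m_tx)$ for all $t,I$.

For $y\in2^{-L}\Z\cap[0,1]$ we have $\mathbf 1_{[0,y)}-y=\sum_Ic_I(y)\psi_I$ on $[0,1)$, where $c_I(y)=|I|^{-1}\int_0^y\psi_I$. Here $|c_I(y)|\le1$, and at most $L$ coefficients are nonzero. By L\'evy's construction there are independent Brownian bridges with $B_{k_t}(y)=\sum_Ic_I(y)g_{t,I}$ for these $y$. So the error on the grid is $O(M^4L^6)=O(L^{4A+6})$.

If $y$ lies between consecutive grid points $y'<y''$, then $R_n(y')-1\le R_n(y)\le R_n(y'')+1$. With probability $1-O(1/N)$ the oscillation of $K(n,\cdot)$ on every such interval is $O(\sqrt L)$ for all $n\le N$. This proves Theorem \ref{t3}. \qquad$\square$\\

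For Theorem \ref{t4} let again $X_t=f(m_tx)$. Let $\E_j$ be the conditional expectation given the first $j$ binary digits of $x$, and put $\delta_j=\E_j-\E_{j-1}$. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{qv}
Assume (\ref{had}) and (\ref{dio}). Let $v_1,\dots,v_N$ be vectors in a Euclidean space, and let $d_j=\sum_t(\delta_jX_t)v_t$. Then
$$
\sum_j\E|d_j|^4+\E\Big\|\sum_jd_jd_j^T-\sum_tv_tv_t^T\Big\|_{HS}^2\le C\sum_t|v_t|^4.
$$
\end{lemma}

\noindent\emph{Proof:~}We have $|\E_jX_t|\le C2^j/m_t$ and $|X_t-\E_jX_t|\le Cm_t/2^j$. Hence $|\delta_jX_t|\le C\rho_{jt}$, where $\rho_{jt}=\min(2^j/m_t,m_t/2^j)$. The sums of $\rho_{jt}^{1/2}$ over $j$ and over $t$ are bounded. So H\"older's inequality gives the bound for $\sum_j\E|d_j|^4$.

For $l\le t$ let $\kappa_{lt}$ be the part of the trigonometric polynomial $X_lX_t$ with frequencies less than $m_t/2$ in modulus. Then $\kappa_{tt}=1$, and $\kappa_{lt}=0$ unless $t-l\le C$. By (\ref{dio}) each frequency occurs in $\kappa_{lt}$ for a bounded number of pairs $l<t$. Parseval's identity therefore gives
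$$
\E\Big\|\sum_{l<t}\kappa_{lt}v_lv_t^T\Big\|_{HS}^2\le C\sum_t|v_t|^4.
$$

It remains to prove the same bound for $\sum_{l\le t}\gamma_{lt}v_lv_t^T$, where $\gamma_{lt}=\sum_i\delta_iX_l\,\delta_iX_t-\kappa_{lt}$. This function has mean zero, and $|\gamma_{lt}|\le Cq^{(l-t)/2}$ because $\rho_{il}\rho_{it}\le m_l/m_t$. If $2^j\le m_t$, then
$$
\E_j\gamma_{lt}=\sum_{i\le j}\delta_iX_l\,\delta_iX_t-\E_jX_l\,\E_jX_t+\E_j(X_lX_t-\kappa_{lt})=O(2^j/m_t).
$$
If $2^j>m_t$, then $\gamma_{lt}$ is within $O(m_t/2^j)$ of a function of the first $j-1$ digits. In both cases $|\delta_j\gamma_{lt}|\le C\rho_{jt}$, and hence $|\delta_j\gamma_{lt}|\le C\rho_{jt}^{1/2}q^{(l-t)/4}$. By orthogonality in $j$ and the Cauchy--Schwarz inequality,
$$
\E\Big\|\sum_{l\le t}\gamma_{lt}v_lv_t^T\Big\|_{HS}^2\le C\sum_j\sum_{l\le t}\rho_{jt}^{1/2}q^{(l-t)/4}|v_l|^2|v_t|^2\le C\sum_t|v_t|^4.\qquad\square
$$

\noindent\emph{Proof of the upper bound in Theorem \ref{t4}:~}We embed all block sums in one continuous martingale and complete it to a Gaussian vector, in the spirit of Eldan, Mikulincer and Zhai \cite{emz}. Let $K$ be large and put $\lambda_\nu=K2^{\nu/2}\nu^2$. Let $v_t$ have the coordinate $\lambda_\nu^{-1/2}\mathbf 1_B(k_t)$ for each $\nu$ and each block $B\subset\Delta_\nu$. Then $\sum_t|v_t|^4=\sum_\nu2^{\nu-1}\nu^2\lambda_\nu^{-2}\le K^{-2}$. Put $S=\sum_tX_tv_t$ and $\Sigma=\sum_tv_tv_t^T$.

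Generate the digits of $x$ as the signs of the successive moves by $\pm1$ of a Brownian motion. The durations $\tau_j$ of these moves are i.i.d., have mean $1$ and finite variance, and are independent of the signs. Since $d_j$ is the $j$-th sign times a function of the previous signs, $S$ is the terminal value of a stochastic integral $(S_s)_{s\ge0}$. Its covariation matrix $Q_s$ increases to $Q=\sum_j\tau_jd_jd_j^T$. By Lemma \ref{qv} we have $\E\|Q-\Sigma\|_{HS}^2\le CK^{-2}$. So the event $\Omega_0=\{\|Q-\Sigma\|_{HS}\le1\}$ has probability at least $1-CK^{-2}$.

Let $T\le\infty$ be the infimum of the times $s$ at which $\Sigma+\mathrm{Id}-Q_s$ is not positive semidefinite. With an independent standard normal vector $\zeta$ put
$$
G=S_T+(\Sigma+\mathrm{Id}-Q_T)^{1/2}\zeta.
$$
For every vector $a$ the process $\exp(i\langle a,S_s\rangle+a^TQ_sa/2)$, stopped at $T$, is a bounded martingale. Hence $G$ has the law $\mathcal N(0,\Sigma+\mathrm{Id})$. On an extension of the space we can thus write $G=\sum_tg_tv_t+\zeta'$, with $(g_t)$ and $\zeta'$ standard normal. On $\Omega_0$ we have $T=\infty$, and
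$$
\sum_t(X_t-g_t)v_t=\zeta'-(\Sigma+\mathrm{Id}-Q)^{1/2}\zeta,\qquad\Sigma+\mathrm{Id}-Q\le2\,\mathrm{Id}.
$$
For $n\in\Delta_\nu$ the interval $[1,n]$ is a union of at most $2\nu$ disjoint blocks. So $\langle X-g,\varphi_n\rangle$ is the inner product of the left side with a fixed vector of squared length at most $2\nu\lambda_\nu$. The probability that $\Omega_0$ occurs and $|\langle X-g,\varphi_n\rangle|>K\nu\sqrt{\lambda_\nu}=K^{3/2}2^{\nu/4}\nu^2$ is therefore at most $4\exp(-K^2\nu/32)$. We sum over $n$ and apply Lemma \ref{glue}. \qquad$\square$\\

We finish with the example for (\ref{low}). It is a variant of the Erd\H os--Fortet example (see \cite{sur}) in which the sum occasionally almost telescopes over a long stretch. Let $f(x)=\cos2\pi x-\cos4\pi x$, so that $\|f\|=1$. Split $\N$ into consecutive intervals $J_i$, $i\ge8$, of lengths $\ell_i=\lceil i/(\log i)^2\rceil$. Then $N_i=\max J_i\asymp i^2/(\log i)^2$. If $k$ is the $j$-th element of $J_i$, put $c_k=j\,(i-1)!$, and define
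$$
n_1=1,\qquad n_{k+1}=2n_k+c_k.
$$
Clearly (\ref{had}) holds. The sequence $(c_k)$ is strictly increasing and $c_k=e^{o(k)}$, so $2^{-k}n_k$ has a finite positive limit.

To check (\ref{dio}) we may assume $k>l$. Put $r=k-l$. If $b\ne-2^ra$, then $|an_k+bn_l|\asymp2^k$ for large $k$, with constants depending on $a,b$. So $c$ leaves boundedly many choices for $k$, and $k$ determines $l$. If $b=-2^ra$, then $r$ is fixed, and $n_{l+r}-2^rn_l=\sum_{s=0}^{r-1}2^{r-1-s}c_{l+s}$ is strictly increasing in $l$. This case contributes at most one solution.

Put $y_i=\{(i-1)!\,x\}$. The events $E_i=\{y_i<1/i\}$ say that a digit of the factorial expansion of $x$ vanishes. They are independent and have probabilities $1/i$, so a.s.\ infinitely many of them occur. Let $J$ be an initial segment of $J_i$. By telescoping,
$$
\sum_{k\in J}f(n_kx)=O(1)+\operatorname{Re}\sum_{k\in J}\big(\mathrm e(jy_i)-1\big)\,\mathrm e(2n_kx),
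$$
where $\mathrm e(y)=\exp(2\pi\sqrt{-1}\,y)$ and $k$ is the $j$-th element of $J_i$. Lacunary trigonometric sums have subgaussian tails \cite[Chapter V, \S8]{zy}. So by the Borel--Cantelli lemma $\max_J|\sum_{k\in J}\mathrm e(2n_kx)|=O(\sqrt{\ell_i\log i})$ a.s. On $E_i$ the factors $\mathrm e(jy_i)-1$ have size and total variation $O(\ell_i/i)=O((\log i)^{-2})$. Partial summation shows that on $E_i$ the partial sums of $f(n_kx)$ oscillate over $J_i$ by only $O(\sqrt{\ell_i}\,(\log i)^{-3/2})$.

On the other hand, $J_i$ contains $\lfloor\log i\rfloor$ disjoint intervals of length $\asymp\ell_i/\log i$. For small $\delta>0$, the probability that the increments of $W$ over all of them are at most $\delta\sqrt{\ell_i/\log i}$ in modulus is $O(i^{-2})$. So a.s.\ $W$ oscillates over $J_i$ by at least $\delta\sqrt{\ell_i/\log i}$ for all large $i$. Neither of the two estimates depends on the joint law of $x$ and $W$. Since $\sqrt{\ell_i/\log i}\asymp N_i^{1/4}/\log N_i$, they prove (\ref{low}). \qquad$\square$

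\end{document}
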